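\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\bf On a Linear Equation for\\ Projectively Related Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Z. Shen's theorem on pointwise projectively related Einstein Finsler metrics. Let $\lambda$ and $\tl$ be the Einstein constants, and let $s(t)$ be the arc length of the second metric along a unit speed geodesic of the first. If $\kappa^2=-\tl$, then $e^{\kappa s}/\sqrt{s'}$ solves $w''+\lambda w=0$. For imaginary $\kappa$, the modulus and argument of this solution give the positive case of the theorem. For real $\kappa$, its positivity gives all the rest.
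\end{abstract}

\section{Introduction}

A Finsler metric determines a family of oriented paths, namely its geodesics up to increasing changes of parameter. Metrics which determine the same family are called {\it pointwise projectively related}. Throughout the paper the dimension is $n\geq 2$, and the metrics need not be Riemannian or reversible.

The classical examples come from Hilbert's fourth problem. On a bounded strongly convex domain in $\R^n$, the Euclidean metric, the spherical metric in central projection, the two Funk metrics and the Hilbert metric all have straight geodesics and constant curvature. Thus projectively related Einstein metrics can be quite different, and their Einstein constants can have different signs. Z. Shen \cite{Sh1} discovered that on a closed manifold the situation is much more rigid. Our purpose is to give a simpler proof of his theorem, which we state for all complete metrics.

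\begin{thm}[Shen]\label{thm1}
Let $F$ and $\tF$ be pointwise projectively related Finsler metrics on an $n$-manifold $M$, with
\be
\Ric=(n-1)\lambda F^2,\qquad \widetilde{\Ric}=(n-1)\tl\tF^2,\qquad \lambda,\tl\in\{-1,0,1\}.\label{Einstein}
\ee
Assume that $M$ is closed or, more generally, that both metrics are complete. Then $\lambda=\tl$, and the following hold.

(i) If $\lambda=1$, then each unit speed geodesic $c$ of $F$ has constants $a>0$ and $b\in\R$ such that
\be
\tF(\dot c(t))=\frac{2}{(a^2-1/a^2-b^2)\cos 2t+2ab\sin 2t+(a^2+1/a^2+b^2)}.\label{positive}
\ee
Every geodesic segment of $F$-length $\pi$ has $\tF$-length $\pi$.

(ii) If $\lambda=0$, then $F/\tF$ is constant along the geodesics of either metric.

(iii) If $\lambda=-1$, then $\tF=F$.
\end{thm}

The orientation of the paths is part of the hypothesis, as it is in the criterion $\tilde G^i=G^i+Py^i$ used in \cite{Sh1}. It cannot be left out; see Example \ref{exKatok}.

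The same argument gives what remains of the other two main theorems of \cite{Sh1}, where completeness of both metrics is not assumed.

\begin{thm}[Shen]\label{thm2}
Let $F$ and $\tF$ be pointwise projectively related and Ricci-flat. Along each unit speed geodesic $c$ of $F$ we have $\tF(\dot c(t))=(a+bt)^{-2}$ for some $a>0$ and $b\in\R$. If one of the two metrics is complete, so is the other.
\end{thm}

\begin{thm}[Shen]\label{thm3}
Let $F$ and $\tF$ be pointwise projectively related and satisfy (\ref{Einstein}) with $\lambda=\tl=-1$. Along each unit speed geodesic $c$ of $F$ we have, for some $a>0$ and $b\in\R$,
\be
\tF(\dot c(t))=\frac{2}{(a^2-1/a^2+b^2)\cosh 2t+2ab\sinh 2t+(a^2+1/a^2-b^2)}.\label{negative}
\ee
If $F$ is complete, then either $c$ has finite $\tF$-length, or $a\geq1$ and
\be
\tF(\dot c(t))=\frac{1}{(a^2-1)e^{\pm 2t}+1}.\label{exceptional}
\ee
\end{thm}

Shen's proof starts from Rapcs\'ak's lemma and the transformation law of the curvature, and arrives at the nonlinear equation $f''+\lambda f=\tl/f^3$ for $f=\tF(\dot c)^{-1/2}$. He integrates it by quadrature. For each of the nine pairs $(\lambda,\tl)$, several of which split further, he then examines the interval of existence and the integral $\int f^{-2}dt$.

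Among later works, Sepasi and Bidabad \cite{SB} give another proof of the negative case. Following Kobayashi \cite{Ko}, they construct a projectively invariant distance and identify it by means of a Schwarz lemma and minimizing geodesics. Kiosak and Matveev \cite{KM} treat (pseudo-)Riemannian metrics, only one of which is assumed to be Einstein, using a third order equation along geodesics and a theorem of Tanno. Chen and Shen \cite{CS} and Yang \cite{Ya1} prove comparison theorems under inequalities for the Ricci curvature, in the latter case with estimates for the projective factor; see the accounts in \cite{SB} and \cite{Ya2}.

Here we replace $f$ by $fe^{\kappa s}$, where $s$ is the $\tF$-arc length and $\kappa^2=-\tl$. This function satisfies a {\it linear} equation, and it carries the length $s$ in its exponent. So there is no nonlinear equation to solve and no length integral to evaluate, and the nine cases reduce to the question whether $\kappa$ is real. The only geometric input is the transformation law of the Ricci curvature, which we prove directly.

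The ingredients are classical. The substitution is Liouville's transformation of a second order equation, and it underlies the theory of projective parameters used in \cite{Ko}\cite{SB}. Formula (\ref{Pinney}) below is Pinney's solution \cite{Pi} of the equation for $f$. The combinations $P\pm F$ and $P+iF$ are familiar from the study of Berwald's equations \cite{Be} for projectively flat metrics of constant curvature \cite{Sh2}\cite{Li}\cite{LLZ}. Proposition \ref{propreal} is an estimate of the same kind as those in \cite{Ko}\cite{CS}\cite{Ya1}, and we claim no priority for it. Our contribution is to read all three theorems off the single identity (\ref{key}).

\section{Preliminaries}

A Finsler metric is a function $F$ on $TM$ which is smooth and positive on $TM\setminus\{0\}$, positively homogeneous of degree one, and such that $F^2$ has positive definite Hessian along the fibers. Its geodesics are the solutions of $\ddot c^i+2G^i(\dot c)=0$, where the local functions $G^i$ are positively homogeneous of degree two. We regard the spray
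\[
\G=y^i\frac{\pa}{\pa x^i}-2G^i\frac{\pa}{\pa y^i}
\]
as a differential operator, so that $\frac{d}{dt}h(\dot c)=(\G h)(\dot c)$ along geodesics. Geodesics have constant speed, that is, $\G F=0$. The metric is {\it complete} if all geodesics extend to $\R$. This holds when $M$ is closed, because $\G$ is tangent to the compact manifold $\{F=1\}$.

Put $N^i_k=\pa G^i/\pa y^k$. The Riemann curvature is defined by
\[
R^i_k=2\frac{\pa G^i}{\pa x^k}-\G(N^i_k)-N^i_jN^j_k ,
\]
and the Ricci curvature is its trace,
\be
\Ric=2\frac{\pa G^i}{\pa x^i}-\G(\tr N)-\tr(N^2).\label{Ric}
\ee

Now let $\tF$ be pointwise projectively related to $F$. The geodesics $c$ and $\tilde c$ of the two metrics with initial vector $y\neq0$ satisfy $\tilde c=c\circ\varphi$, where $\varphi(0)=0$ and $\varphi'(0)=1$. Comparing second derivatives at $0$ gives
\[
\tilde G^i=G^i+Py^i,\qquad P(y):=-\tfrac12\varphi''(0).
\]
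This equation shows that the {\it projective factor} $P$ is smooth on $TM\setminus\{0\}$ and positively homogeneous of degree one. The following identities are well known.

\begin{lem}\label{lem}
For pointwise projectively related metrics,
\be
\G\tF=2P\tF,\qquad \widetilde{\Ric}=\Ric+(n-1)(P^2-\G P).\label{law}
\ee
\end{lem}
{\it Proof}: By Euler's relation, $\tilde{\G}h=\G h-2Ph$ whenever $h$ is homogeneous of degree one. Taking $h=\tF$ gives the first identity. Next,
\[
\tilde N^i_k=N^i_k+P\delta^i_k+y^iP_{y^k},\qquad N^i_ky^k=2G^i,\qquad P_{y^k}y^k=P.
\]
In particular $\tr\tilde N=\tr N+(n+1)P$, which is homogeneous of degree one. The three terms of (\ref{Ric}) therefore change as follows:
\begin{align*}
2\,\pa\tilde G^i/\pa x^i-2\,\pa G^i/\pa x^i&=2y^iP_{x^i},\\
\tilde{\G}(\tr\tilde N)-\G(\tr N)&=(n+1)\G P-2P\tr N-2(n+1)P^2,\\
\tr(\tilde N^2)-\tr(N^2)&=4G^iP_{y^i}+2P\tr N+(n+3)P^2.
\end{align*}
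Subtract the last two lines from the first, and use $2y^iP_{x^i}-4G^iP_{y^i}=2\G P$.
\qed

\section{Projectively Related Einstein Metrics}

From now on $F$ and $\tF$ are pointwise projectively related and satisfy (\ref{Einstein}). Let $c$ be a unit speed geodesic of $F$ with $\dot c(0)=y$, and put
\[
s(t):=\int_0^t\tF(\dot c(\tau))\,d\tau,\qquad a:=\tF(y)^{-1/2},\qquad b:=-aP(y).
\]
Let $(C(t),S(t))$ denote $(\cos t,\sin t)$, $(1,t)$ or $(\cosh t,\sinh t)$, according as $\lambda=1$, $0$ or $-1$.

\begin{prop}\label{propkey}
For each complex number $\kappa$ with $\kappa^2=-\tl$,
\be
\frac{e^{\kappa s(t)}}{\sqrt{s'(t)}}=a\,C(t)+\Big(b+\frac{\kappa}{a}\Big)S(t).\label{key}
\ee
\end{prop}
{\it Proof}: Write $P$ for $P(\dot c(t))$. Along $c$, the identities (\ref{law}) read
\[
s''=2Ps',\qquad P'=P^2+\kappa^2s'^2+\lambda .
\]
Let $w$ be the left side of (\ref{key}). Then $w'/w=\kappa s'-P$, and so
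\[
\frac{w''}{w}=(\kappa s'-P)^2+2\kappa Ps'-P'=-\lambda .
\]
Thus both sides of (\ref{key}) solve $w''+\lambda w=0$ with $w(0)=a$ and $w'(0)=b+\kappa/a$.
\qed

\bigskip
Multiplying together the identities (\ref{key}) for $\kappa$ and $-\kappa$, we get
\be
\frac{1}{\tF(\dot c(t))}=\big(aC(t)+bS(t)\big)^2+\frac{\tl}{a^2}\,S(t)^2.\label{Pinney}
\ee
For $\lambda=\tl=0$ this is the formula of Theorem \ref{thm2}. For $\lambda=\tl=\pm1$ the double angle formulas turn it into (\ref{positive}) and (\ref{negative}).

\section{$\lambda=\tl=1$}

Take $\kappa=i$. The imaginary part of (\ref{key}) is
\[
\frac{\sin s(t)}{\sqrt{s'(t)}}=\frac{\sin t}{a}.
\]
The function $s$ increases from $s(0)=0$, so $\sin s(t)$ first returns to zero when $s(t)=\pi$. The right side first returns to zero when $t=\pi$. Hence $s(\pi)=\pi$ whenever $c$ is defined on $[0,\pi]$. As the initial vector is arbitrary, we have proved the following.

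\begin{prop}\label{propimag}
If $\lambda=\tl=1$, then (\ref{positive}) holds, and geodesic segments of $F$-length $\pi$ have $\tF$-length $\pi$.
\end{prop}

\section{$\tl\leq0$}

Now $\kappa$ is real, so the left side of (\ref{key}) is positive.

\begin{prop}\label{propreal}
If $F$ is complete and $\tl\leq0$, then $\lambda\leq0$ and
\be
|P|+\sqrt{-\tl}\;\tF\leq\sqrt{-\lambda}\;F.\label{estimate}
\ee
\end{prop}
{\it Proof}: The right side of (\ref{key}) is positive on all of $\R$. This excludes $\lambda=1$, for which its value at $t=\pi$ would be $-a$. Hence $C>0$, and $S/C$ takes all values in $\R$ if $\lambda=0$, and all values in $(-1,1)$ if $\lambda=-1$. Positivity therefore forces
\[
|b+\kappa/a|\leq\sqrt{-\lambda}\;a .
\]
Dividing by $a$ gives $|\kappa\tF(y)-P(y)|\leq\sqrt{-\lambda}$ for both signs of $\kappa$. This is (\ref{estimate}) at the arbitrary unit vector $y$, and both sides of (\ref{estimate}) are homogeneous of degree one.
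\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm1}}: The hypotheses are symmetric in the two metrics, so we may assume that $\tl\leq\lambda$. If $\tl=1$, then $\lambda=1$, and (i) is Proposition \ref{propimag}. Otherwise Proposition \ref{propreal} applies, and $\lambda\leq 0$.

If $\lambda=0$, then (\ref{estimate}) gives $\tl=0$ and $P=0$. The two sprays coincide, so both $F$ and $\tF$ are constant along their common geodesics. This is (ii).

If $\lambda=-1$, then $\tl=-1$, and (\ref{estimate}) gives $\tF\leq F$. Exchanging the metrics gives $F\leq\tF$. This is (iii).
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm2}}: The formula is (\ref{Pinney}). If one metric is complete, we may take it to be $F$. Then $P=0$ by (\ref{estimate}), so the metrics have the same parametrized geodesics.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm3}}: Formula (\ref{negative}) is (\ref{Pinney}). If $F$ is complete, then (\ref{estimate}) says that $|b|+1/a\leq a$. The quotient of the identities (\ref{key}) for $\kappa=1$ and $\kappa=-1$ is
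\[
e^{2s(t)}=\frac{a+(b+1/a)\tanh t}{a+(b-1/a)\tanh t}.
\]
If $|b|+1/a<a$, the numerator and denominator stay between positive constants. Then $s$ is bounded, so $c$ has finite $\tF$-length. Otherwise $a\geq1$ and $b=\pm(a-1/a)$, and (\ref{negative}) reduces to (\ref{exceptional}).
\qed

\section{Examples}

The following standard examples show the role of the hypotheses. They are not used in the proofs.

\begin{ex}{\rm
On $\R^n$, let $F$ be the Euclidean metric and $\tF$ the metric of the unit hemisphere in central projection. Here $\lambda=0$ and $\tl=1$. Along a line through the origin $s=\arctan t$, and (\ref{key}) becomes
\[
\sqrt{1+t^2}\;e^{i\arctan t}=1+it .
\]
Since $F$ is complete, completeness of one metric does not suffice for $\lambda=\tl$.}
\end{ex}

\begin{ex}{\rm
Let $F_\pm$ be the Funk metrics of a bounded strongly convex domain. The Hilbert metric $F=\frac12(F_++F_-)$ is complete, and both $F$ and $\tF=\frac12F_+$ have constant curvature $-1$. Their sprays are given by
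\[
G^i=\tfrac12(F_+-F_-)y^i,\qquad \tilde G^i=\tfrac12F_+y^i
\]
(see \cite{Ok}\cite{Sh1}). Thus $P=\frac12F_-$ and $|P|+\tF=F$. So equality holds everywhere in (\ref{estimate}), and every geodesic is of the type (\ref{exceptional}).}
\end{ex}

\begin{ex}\label{exKatok}{\rm
Let $F$ be the Katok metric obtained from the unit sphere ${\rm S}^2$ by navigation along a rotation field of maximal length $\varepsilon\in(0,1)$. It has constant curvature $1$ \cite{BRS}, and so does $\tF(y):=F(-y)$. The two metrics have the same geodesics if orientation is ignored. But an arc of the equator of $F$-length $\pi$, traversed along the field, has $\tF$-length $\pi(1+\varepsilon)/(1-\varepsilon)$. Hence Theorem \ref{thm1}(i) requires the paths to be oriented.}
\end{ex}

\end{document}
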